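\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ModP}{\mathrm{Mod}_p\mathrm{P}}
\allowdisplaybreaks

\begin{document}

\title{Undecidable congruences for $r$-Fishburn numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andrews and Sellers, Garvan, and Straub found Ramanujan-type congruences for the Fishburn and $r$-Fishburn numbers. We show that some of these sequences also encode arbitrary Diophantine equations. For every prime $p$ and every equation there is a polynomial $P$ such that $\xi_{-1}(P(p^k))$ is congruent mod $p$ to the number of solutions in a box of side $p^k$. Hence no algorithm decides which congruences $\xi_{-1}(P(p^k))\equiv0\pmod p$ hold for all $k$. We also show that computing $\xi_{-1}(n)$ mod $p$ is $\mathrm{Mod}_p\mathrm{P}$-complete. The same results hold for the partial sums of the Fishburn numbers and, for all but finitely many $p$, for the Taylor coefficients of suitably normalized partial theta functions. For the Fishburn numbers themselves we prove a nearly optimal lower bound for the time needed to compute them mod $p$, assuming the randomized exponential time hypothesis.
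\end{abstract}

\maketitle

\section{Introduction}

Let
$$
F(q)=\sum_{n=0}^\infty(1-q)(1-q^2)\cdots(1-q^n)
$$
be the Kontsevich--Zagier series. For integers $r\ne0$ and $s$, put
\begin{equation}
\sum_{n=0}^\infty\xi_{r,s}(n)q^n=(1-q)^sF((1-q)^r).
\end{equation}
The numbers $\xi(n)=\xi_{1,0}(n)$ are the Fishburn numbers, which count unlabeled interval orders with $n$ elements, and the $\xi_r(n)=\xi_{r,0}(n)$ are Garvan's $r$-Fishburn numbers \cite{Ga}. Two other cases have a simple meaning. The number $\xi_{1,-1}(n)=\xi(0)+\dots+\xi(n)$ counts interval orders with at most $n$ elements. The number $(-1)^n\xi_{-1}(n)$ counts upper triangular $0$--$1$ matrices with $n$ ones and no zero row or column \cite{AJ}.

Andrews and Sellers \cite{AS} discovered that these sequences satisfy congruences like Ramanujan's. Typical examples are
\begin{align}
\xi(5n+4)&\equiv0\pmod5,\label{eq:c1}\\
\xi_{-1}(5n+4)&\equiv0\pmod5,\label{eq:c2}\\
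\xi(5^kn-1)&\equiv0\pmod{5^k},\label{eq:c3}
\end{align}
proved in \cite{AS}, \cite{Ga} and \cite{St} respectively. Such results have since been obtained for many other quantum modular forms \cite{GKR}, \cite{AKL}, \cite{BB}. The congruences \eqref{eq:c1} and \eqref{eq:c2} are governed by the rational number
\begin{equation}
\Delta(r,s)=1-\frac{24(1+s)}{r}.
\end{equation}

\begin{theorem}[Garvan \cite{Ga}]\label{thm:Ga}
Let $p\ge5$ be a prime not dividing $r$, and let $0\le s\le p-1$. If $\Delta(r,s)$ is zero or a quadratic nonresidue mod $p$, then $\xi_{r,s}(pn+p-1)\equiv0\pmod p$ for all $n\ge0$.
\end{theorem}

Garvan asked for congruences for the coefficients of other quantum modular forms. The most one could hope for is a method that finds and proves all congruences and determines the coefficients mod $p$. Such a method exists for the Catalan numbers, the Ap\'ery numbers and other diagonals of rational functions, because mod $p$ these sequences are generated by finite automata \cite{RY}.

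We show that there can be no such method for the $r$-Fishburn numbers. The obstruction appears in the case opposite to Theorem \ref{thm:Ga}, when $\Delta(r,s)$ is a square. For $D\in\ZZ[x,u_1,\dots,u_m]$ and a positive integer $x$, let
$$
\mathcal N_D(x)=\#\{u\in\ZZ^m:\ 0\le u_i<x\text{ for all }i,\ D(x,u)=0\}.
$$
Our main result is the following.

\begin{theorem}\label{thm:main}
Suppose that $\Delta(r,s)$ is the square of a nonzero rational number and that $p$ is a prime dividing neither $r$ nor the numerator of $\Delta(r,s)$; or suppose that $(r,s,p)=(-1,0,5)$. From any $D\in\ZZ[x,u_1,\dots,u_m]$ one can compute a polynomial $P\in\QQ[x]$ such that, for all $k\ge0$, the value $P(p^k)$ is a nonnegative integer and
$$
\xi_{r,s}\bigl(P(p^k)\bigr)\equiv\mathcal N_D(p^k)\pmod p.
$$
\end{theorem}

\begin{remark}
We note which sequences are covered.
\begin{enumerate}
\item[(i)] Since $\Delta(-1,0)=25$ and $\Delta(1,-1)=1$, the theorem applies to $\xi_{-1}(n)$ and to $\xi(0)+\dots+\xi(n)$ for \emph{every} prime $p$.
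\item[(ii)] For all but finitely many $p$ it applies to $\xi_r(n)$ with $r=-25$, $-8$, $-3$, $25$, $27$, $32$, $49$. It applies to the partial sums of $\xi_r(n)$ whenever $p\nmid r$.
\item[(iii)] It does not apply to $\xi(n)$, since $\Delta(1,0)=-23$. This case is the subject of Theorem \ref{thm:eth}.
\end{enumerate}
\end{remark}

\begin{example}
Take $D=((u_1+1)u_2-x)^2+(u_1u_3-x+1)^2$. For $k\ge1$ the solutions counted by $\mathcal N_D(p^k)$ correspond to $u_1=p^j-1$ with $j\mid k$. So there is a polynomial $P$ such that, for $k\ge1$,
$$
\xi_{-1}\bigl(P(2^k)\bigr)\text{ is odd}\quad\text{if and only if}\quad k\text{ is a square}.
$$
\end{example}

\begin{cor}\label{cor:undec}
Fix $r,s,p$ as in Theorem \ref{thm:main}. There is no algorithm which, given $P\in\QQ[x]$ taking nonnegative integer values at the powers of $p$, decides whether
\begin{equation}\label{eq:family}
\xi_{r,s}\bigl(P(p^k)\bigr)\equiv0\pmod p\qquad\text{for all }k\ge0.
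\end{equation}
There is a polynomial $P$ for which \eqref{eq:family} is equivalent to the Riemann hypothesis.
\end{cor}

Single coefficients are also hard to determine. Recall that $\ModP$ is the class of problems which ask whether the number of accepting paths of a nondeterministic polynomial time machine is nonzero mod $p$.

\begin{theorem}\label{thm:complete}
Fix $r,s,p$ as in Theorem \ref{thm:main}. The set of $n$, written in binary, with $\xi_{r,s}(n)\not\equiv0\pmod p$ is $\ModP$-complete under polynomial time many-one reductions.
\end{theorem}

By \cite{VV}, an algorithm which found the parity of $\xi_{-1}(n)$ in time polynomial in $\log n$ would therefore give $\mathrm{NP}=\mathrm{RP}$.

For the ordinary Fishburn numbers we have not proved undecidability or completeness. We do obtain a strong lower bound under a standard assumption. The \emph{randomized exponential time hypothesis} says that, for some $\delta>0$, no bounded-error randomized algorithm decides $3$-SAT with $N$ variables in time $O(2^{\delta N})$; see \cite{IPZ}.

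\begin{theorem}\label{thm:eth}
Assume the randomized exponential time hypothesis, and let $p$ be any prime. Then no algorithm computes $\xi(n)$ mod $p$ in time $O\bigl(n^{1/(\log\log n)^{12}}\bigr)$.
\end{theorem}

The definition of $\xi(n)$ gives an algorithm with running time $n^{O(1)}$. So the exponent in Theorem \ref{thm:eth} is sharp up to a power of $\log\log n$.

None of this is special to $F(q)$. Let $\nu\in\{0,1\}$, and let $\psi:\ZZ\to\ZZ$ have period $\mu$ and mean value zero, with $\psi(-m)=(-1)^{\nu+1}\psi(m)$. Given positive integers $\ell$ and $m_0$, define $a(n)$ by the asymptotic expansion
\begin{equation}\label{eq:theta}
\Theta(1-q)\sim\sum_{n=0}^\infty a(n)q^n\quad(q\to0^+),\qquad
\Theta(q)=q^{-1}\sum_{m=1}^\infty m^\nu\psi(m)\,q^{(m^2-m_0^2)/\ell}.
\end{equation}
Up to a power of $q$, these are the quantum modular forms \cite{Za10} that arise as Eichler integrals of unary theta series.

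\begin{theorem}\label{thm:theta}
Suppose that the prime $p$ does not divide $2\ell\mu m_0$ and that $\psi$ is not identically zero mod $p$. Then $a(n)$ is $p$-integral, and the conclusions of Theorem \ref{thm:main}, Corollary \ref{cor:undec} and Theorem \ref{thm:complete} hold for $a(n)$. They also hold for $b_0+b_1a(n)$, for any $p$-integral rationals $b_0$ and $b_1\not\equiv0\pmod p$.
\end{theorem}

\begin{example}
Let $\tau(q)=\sum\lambda_n(1-q)^n$ be the Ohtsuki series of the Poincar\'e homology sphere. By Lawrence and Zagier \cite{LZ}, the expansion of $2(1-q)\tau(q)+2q^{-1}$ at $q=1$ is that of a series $\Theta$ with $\nu=0$, $\mu=60$, $\ell=120$ and $m_0=1$. So our results hold for the Ohtsuki invariants $\lambda_n$ and every $p\ge7$. By \cite{Ch}, Theorem \ref{thm:theta} also applies to the Kashaev series of every positive torus knot, multiplied by $q^{-g-1}$, where $g$ is the genus.
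\end{example}

The closest earlier results that we know are those of Garrabrant and Pak \cite{GP} and of Pak and Soukup \cite{PS}. They prove that congruences are undecidable for counts of pattern-avoiding permutations and for cogrowth sequences; see also the survey \cite{Pa}. In those papers the sequence is built from the instance to be encoded. Here the sequence is fixed in advance, and only the index varies. Our starting point is the $p$-adic interpolation of $L$-values used by Guerzhoy, Kent and Rolen \cite{GKR}. Using binomial coefficients as masks for digits, and reading the value of a polynomial from the digits of a product, are standard devices in work on Hilbert's tenth problem \cite{Ma}. That the size of a square root modulo an integer can encode a hard problem goes back to Manders and Adleman \cite{MA}.

All of the results above except Theorem \ref{thm:eth} will be deduced from the following uniform statement.

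\begin{theorem}\label{thm:key}
Let $a(n)$ and $p$ be as in Theorem \ref{thm:theta}, or let $a(n)=\xi_{r,s}(n)$ with $(r,s,p)\ne(-1,0,5)$ as in Theorem \ref{thm:main}. Let $d$ be a positive multiple of $4$. One can compute integers $b,c$ and positive integers $L,\rho,Z_0$, with $p\nmid cL$, that have the following property.

Let $D\in\ZZ[u_1,\dots,u_m]$, $m\ge1$, have degree less than $d$ and be nonnegative on $\ZZ^m$. Let $Z\equiv1\pmod L$ be a power of $p$ larger than $Z_0$, $m$ and the absolute values of the coefficients of $D$. Let $\mathcal Z$ be the set of integer zeros of $D$ in $[0,Z)^m$, and suppose that
$$
1+u_1+\dots+u_m\equiv\rho\pmod L\qquad\text{for all }u\in\mathcal Z.
$$
Then there is an integer $n\ge0$ with $n\equiv-1\pmod p$ and
$$
a(n)\equiv b+c\,|\mathcal Z|\pmod p.
$$
For each $m$, the integer $n$ is an explicit polynomial over $\QQ$ in $Z$ and the coefficients of $D$. It can be computed in time polynomial in $m$ and $\log Z$.
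\end{theorem}

\section{Preliminary results}

We write $\Zp$ for the ring of $p$-integral rationals. If $Q$ is a power of $p$ and $z$ is a $p$-adic integer, $[z]_Q$ denotes the least nonnegative residue of $z$ mod $Q$. Define $w(N,v)\in\FF_p$ by
$$
\sum_v w(N,v)x^v=(1-x)^N.
$$
If $X_1,\dots,X_l$ are powers of $p$, then $(1-x)^{\sum N_iX_i}=\prod(1-x^{X_i})^{N_i}$ in $\FF_p[x]$. Hence, for any $\FF_p$-valued function $g$,
\begin{equation}\label{eq:lucas}
\sum_v w\Bigl(\sum_iN_iX_i,\,v\Bigr)g(v)=\sum_{v_1,\dots,v_l}\ \prod_iw(N_i,v_i)\ g\Bigl(\sum_iv_iX_i\Bigr).
\end{equation}

Let $\phi:\ZZ\to\Zp$ have mean value zero and period $\mu$, where $p\nmid\mu$. The rational function $R_\phi(x)=\sum_{z\ge0}\phi(z)x^z$ can be written with denominator $1+x+\dots+x^{\mu-1}$, so $R_\phi(1+x)\in\Zp[[x]]$. Define a linear functional $\LL_\phi$ on $\QQ[z]$ by either of the equivalent formulas
$$
R_\phi(e^t)=\sum_{j\ge0}\LL_\phi(z^j)\frac{t^j}{j!},\qquad
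R_\phi(1+x)=\sum_{j\ge0}\LL_\phi\left(\binom zj\right)x^j.
$$
Thus $\LL_\phi(z^j)=L(-j,\phi)$ for $j\ge1$, and also for $j=0$ if $\phi(0)=0$. Put
$$
\phi^*(z)=-\frac1\mu\sum_{j=0}^{\mu-1}j\,\phi(z+j).
$$
This function has period $\mu$ and mean value zero, and $\phi^*(z)-\phi^*(z+1)=\phi(z)$. The next lemma is a form of the Kummer congruences; compare \cite{GKR}.

\begin{lemma}\label{lem:finite}
Let $Q\equiv1\pmod\mu$ be a power of $p$. Suppose that $h\in\QQ[z]$ maps $\ZZ$ to $\Zp$ and that $h(z+Q)\equiv h(z)\pmod p$ for all $z\in\ZZ$. Then $\LL_\phi(h)\in\Zp$ and
$$
\LL_\phi(h)\equiv\sum_{z=0}^{Q-1}\phi^*(z)h(z)\pmod p.
$$
\end{lemma}

\begin{proof}
Since $\phi^*(z+Q)=\phi^*(z)-\phi(z)$, we have
$$
\sum_{z=0}^{Q-1}\phi^*(z)x^z=(1-x^Q)R_{\phi^*}(x)+x^QR_\phi(x).
$$
Replace $x$ by $1+x$ and reduce mod $(p,x^Q)$. This proves the congruence for $h=\binom zj$ with $j<Q$. In general $h=\sum h_j\binom zj$, where $h_j\in\Zp$ is the $j$-th difference of $h$ at $0$. The $Q$-th difference of $h$ is congruent to $h(z+Q)-h(z)$, so $h_j\equiv0\pmod p$ for $j\ge Q$. The lemma follows.
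\end{proof}

Call a sequence $a(n)\in\Zp$ \emph{admissible} if there are a nonconstant function $\Phi:\ZZ\to\FF_p$ with a period $\mu$ prime to $p$, and a series
$$
f(v)=\kappa_0+\kappa_1\sqrt{1+\kappa_2v}\in\Zp[[v]]\qquad(\kappa_i\in\QQ)
$$
with $f'(0)\not\equiv0\pmod p$, having the following property. For each power $Q>1$ of $p$ with $Q\equiv1\pmod\mu$ there is a function $g:\{0,\dots,Q-1\}\to\FF_p$ such that
\begin{gather}
a(Q-1-N)\equiv\sum_vw(N,v)g(v)\pmod p\qquad(0\le N<Q),\label{eq:adm1}\\
g(v)=\Phi\bigl([f(v)]_Q\bigr)\qquad\text{whenever }p\mid v.\label{eq:adm2}
\end{gather}
We shall also use the series
$$
C(v)=\frac{1-\sqrt{1-24v}}{12}=v+6v^2+72v^3+\cdots,
$$
whose coefficients are positive integers.

\begin{lemma}\label{lem:adm}
The sequences in Theorem \ref{thm:key} are admissible. For $\xi_{1,-1}(n)$ one may take $f(v)=f_0-\mu C(v)$, where $(f_0,\mu)=(0,3)$, $(0,4)$ or $(1,12)$ according as $p=2$, $p=3$ or $p\ge5$.
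\end{lemma}

\begin{proof}
We first write each sequence in the form
\begin{equation}\label{eq:Lform}
a(n)=(-1)^n\LL_\phi\left(h(z)\binom{\vartheta(z)}n\right),\qquad h,\vartheta\in\Zp[z].
\end{equation}
For \eqref{eq:theta} we use the standard expansion
$$
\sum_{m\ge1} m^\nu\psi(m)e^{-m^2t}\sim\sum_{j\ge0} L(-2j-\nu,\psi)\frac{(-t)^j}{j!}
$$
(see \cite{LZ}, \cite{AKL}). It gives \eqref{eq:Lform} with $\phi=\psi$, $h=z^\nu$ and $\vartheta=(z^2-m_0^2)/\ell-1$.

Zagier's formula \cite{Za} for the expansion of $F$ at $q=1$ states that
$$
F(e^{-t})=-\tfrac12\LL_\chi\bigl(z\,e^{-t(z^2-1)/24}\bigr),\qquad\chi=\left(\frac{12}{\cdot}\right).
$$
So for $p\ge5$ the sequence $-2\xi_{r,s}(n)$ has the same form as before, with $\psi=\chi$, $\nu=1$, $\ell=24/r$ and $m_0^2=\Delta(r,s)$. Here $\ell$ and $m_0$ are units of $\Zp$.

For $p=2$ put $\delta=4$, and for $p=3$ put $\delta=3$. The function $\phi(z)=\chi(1+\delta z)$ has period $12/\delta$ and mean value zero. A direct check gives $R_\chi(x)=xR_\phi(x^\delta)-x^{-1}R_\phi(x^{-\delta})$. Hence $\LL_\chi(z^j)=2\LL_\phi((1+\delta z)^j)$ for odd $j$. This gives \eqref{eq:Lform} for $\xi_{r,s}(n)$, with
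$$
h(z)=-(1+\delta z),\qquad\vartheta(z)=s+\frac{r}{24}\bigl((1+\delta z)^2-1\bigr).
$$

For $n<Q$, Lemma \ref{lem:finite} now gives
\begin{equation}\label{eq:finite}
a(n)\equiv(-1)^n\sum_{z=0}^{Q-1}\phi^*(z)h(z)\binom{\vartheta(z)}n\pmod p.
\end{equation}
If $n=Q-1-N$ and $\vartheta(z)\equiv-1-v\pmod Q$ with $0\le v<Q$, then
$$
(-1)^n\binom{\vartheta(z)}n\equiv(-1)^N\binom{Q-1-v}{N-v}\equiv w(N,v)\pmod p.
$$
So \eqref{eq:adm1} holds, where $g(v)$ is the sum of $\phi^*(z)h(z)$ over those $0\le z<Q$ with $\vartheta(z)\equiv-1-v\pmod Q$. It remains to evaluate $g(v)$ when $p\mid v$.

Suppose first that $\vartheta=(z^2-m_0^2)/\ell-1$. Let $f(v)=m_0\sqrt{1-\ell v/m_0^2}$. The solutions are $z=[f(v)]_Q$ and $z=Q-[f(v)]_Q$. Thus \eqref{eq:adm2} holds with
$$
\Phi(z)=m_0^\nu\bigl(\psi^*(z)+(-1)^\nu\psi^*(1-z)\bigr).
$$
This function is nonconstant because $\Phi(z)-\Phi(z+1)=2m_0^\nu\psi(z)$.

For $\xi_{r,s}$ with $p=2$ or $3$, the polynomial $\vartheta$ has degree one mod $p$. By Hensel's lemma there is exactly one solution $z=[f(v)]_Q$, where $f\in\Zp[[v]]$ and $f'(0)$ is a unit. Explicitly,
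$$
1+\delta f(v)=m_0\sqrt{1-24v/(rm_0^2)},
$$
where $m_0$ is the square root of $\Delta(r,s)$ with $m_0\equiv1\pmod\delta$. We take $\Phi=-\phi^*$, which is nonconstant. The last assertion of the lemma is the case $r=m_0=1$.
\end{proof}

\begin{lemma}\label{lem:residue}
Let $X\equiv1\pmod\mu$ be a power of $p$, and let $A_0,\dots,A_{E-1}\in\Zp$ satisfy $(X-1)A_e\in\mu\ZZ$. Put $A=\sum A_e$ and $y=X^{-E}\sum A_eX^e$. Then
$$
\Bigl[\sum A_eX^e\Bigr]_{X^E}\equiv\lceil A-y\rceil\pmod\mu.
$$
\end{lemma}

\begin{proof}
The number $z=\sum A_e(X^e-X^E)+\lceil A-y\rceil X^E$ is an integer congruent to $\lceil A-y\rceil$ mod $\mu$. It is congruent to $\sum A_eX^e$ mod $X^E\Zp$. Finally $z/X^E=\lceil A-y\rceil-(A-y)$ lies in $[0,1)$.
\end{proof}

\begin{lemma}\label{lem:periodic}
Let $R$ divide $\Omega=p^j-1$, where $j\ge1$. Suppose that $g(v_1,\dots,v_l)\in\FF_p$ depends only on the residues of the $v_i$ mod $R$ and on which $v_i$ are zero. Then, for positive $N_1,\dots,N_l$, the sum $\sum_v\prod_iw(N_i,v_i)\,g(v)$ depends only on the residues of the $N_i$ mod $\Omega$.
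\end{lemma}

\begin{proof}
Over $\FF_{p^j}$, the function $g$ is a linear combination of products $\prod g_i(v_i)$. Here each $g_i$ is either the indicator function of $0$ or $v\mapsto\zeta^v$ with $\zeta^R=1$. The corresponding sums are $w(N,0)=1$ and $\sum_vw(N,v)\zeta^v=(1-\zeta)^N$.
\end{proof}

For a multi-index $\alpha=(\alpha_0,\dots,\alpha_m)$ we write $|\alpha|=\sum\alpha_i$ and $\alpha!=\prod\alpha_i!$.

\begin{lemma}\label{lem:sidon}
Let $d,m\ge1$, and put $k_i=\sum_{j=1}^di^j(dm^d+1)^{j-1}$ for $0\le i\le m$. Then the numbers $k(\alpha)=\sum_i\alpha_ik_i$ with $|\alpha|=d$ are distinct.
\end{lemma}

\begin{proof}
The digits of $k(\alpha)$ in base $dm^d+1$ are the power sums $\sum_i\alpha_ii^j$ for $1\le j\le d$. By Newton's identities these determine a multiset of $d$ integers.
\end{proof}

\section{Proof of Theorem \ref{thm:key}}

We apply \eqref{eq:adm1} with an integer $N$ whose nonzero digits form five widely separated blocks. The sum then runs over five integer variables. Its terms are periodic in these variables, except for the effect of one carry out of the highest block of digits of $f(v)$. We choose the blocks so that this carry detects the zeros of $D$.

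Take $f=\sum c_jv^j$, $\Phi$ and $\mu$ from Lemma \ref{lem:adm}. Since $[-1-z]_Q=Q-1-[z]_Q$, we may replace $f$ by $-1-f$ and $\Phi(z)$ by $\Phi(-z)$. So we assume that $c_1>0$. By the binomial series, $c_j>0$ for all odd $j$, and $c_2,c_4,\dots$ are nonzero and have a common sign.

We call a quantity \emph{fixed} if it depends only on the sequence $a$, on $p$ and on $d$. Implied constants are fixed, and $Z_0$ is a fixed number large enough for the inequalities below.

\subsection*{Step 1: a step function}
Put $E=18d+2$ and
$$
(e_1,\dots,e_5)=\Bigl(9,\ \frac{9d}2-3,\ \frac{9d}2+3,\ 9d+1,\ 18d+1\Bigr).
$$
Define polynomials $A_e(v)\in\Zp[v_1,\dots,v_5]$ by $f(\sum v_ix^{e_i})=\sum_eA_e(v)x^e$. Put $A=\sum_{e<E}A_e$ and $G=A_{E-1}$. We claim that
\begin{equation}\label{eq:G}
G(v)=c_1v_5+6c_3v_2v_3v_4+(d+1)c_{d+1}v_1^dv_4.
\end{equation}
Indeed, $e_1,e_2,e_3$ are multiples of $3$ while $E-1$ is not, and $2e_4>E-1$. So each monomial of $G$ other than $v_5$ is $v_4v_1^lv_2^iv_3^j$ with
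$$
3l+(3d/2-1)i+(3d/2+1)j=3d.
$$
This forces $i\equiv j\pmod3$ and $i+j\le2$, which proves \eqref{eq:G}.

All the $e_i$ are odd. Hence every monomial of $A_e$ has degree congruent to $e$ mod $2$, and the coefficients of $A_e$ have a common sign. It follows that for $v\in\ZZ_{\ge0}^5$ the sign of $A_e(v)$ depends only on which $v_i$ are zero.

Fix a multiple $R$ of $\mu$, prime to $p$, such that the coefficients of $RA_0,\dots,RA_{E-1}$ lie in $\mu\ZZ$. For $v\in\ZZ^5$ and real $y$, put
$$
\Psi(v,y)=\Phi(\lceil A(v)-y\rceil).
$$
This depends on $v$ only mod $R$, and it is a right-continuous step function of $y$. Consider the set of points $y$ at which $\Psi(v,\cdot)$ has a jump for some $v$. This set lies in $R^{-1}\ZZ$. It is nonempty because $\Phi$ is nonconstant. It is invariant under translation by $\pm c_1$, because adding $1$ to $v_5$ adds $c_1$ to $A(v)$. Let $y_0$ be its least positive element, so that
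$$
0<y_0\le c_1.
$$
Put $J(v)=\Psi(v,y_0)-\Psi(v,0)$, and fix $\rho_1,\dots,\rho_5\in\{1,\dots,R\}$ with
$$
J(\rho_1,\dots,\rho_5)\ne0.
$$

\subsection*{Step 2: the constants}
Fix a multiple $\Omega=p^j-1$ of $R$, with $j\ge1$. Define elements of $\Zp$ by
$$
\lambda=\frac{(d+1)c_{d+1}}{c_1},\qquad
\theta=\frac{y_0-6c_3\rho_2\rho_3\rho_4}{c_1},\qquad
\eta=\theta+1-\lceil\theta\rceil.
$$
Note that $\lambda>0$ and $0<\eta\le1$. Let $0\le\rho'<R$ satisfy $\rho'\equiv\lceil\theta\rceil-1-\rho_5\pmod R$.

Fix a positive multiple $L_0$ of $\Omega$, prime to $p$, such that $L_0\lambda$, $L_0y_0/c_1$ and $6L_0c_3/c_1$ lie in $\Omega\ZZ$. Then also $L_0\eta\in\Omega\ZZ$. Put $\omega=(\rho'+\eta)/(\lambda L_0)$. Let $L$ be a positive multiple of $L_0$, prime to $p$, with $L\omega\in\ZZ[1/p]$. Let $\rho=\rho_1$.

\subsection*{Step 3: the index $n$}
Let $D$ and $Z$ be as in the theorem. Homogenize $D$ to
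$$
\widetilde D(u_0,\dots,u_m)=u_0^dD(u_1/u_0,\dots,u_m/u_0)=\sum_{|\alpha|=d}D_\alpha u^\alpha.
$$
This is divisible by $u_0$. Take $k_i$ from Lemma \ref{lem:sidon}, put $k^*=dk_m+1$, and define the following powers of $Z$:
$$
W=Z^{2d+2},\qquad Y=W^3,\qquad M=WY^{k^*},\qquad B=M^{d+2},\qquad X=B^E.
$$
For $|\alpha|=d$ put
$$
\Gamma_\alpha=pL_0W-L_0\,\alpha!\,D_\alpha+
\begin{cases}L_0(\lfloor\omega W\rfloor+1)&\text{if }\alpha=(d,0,\dots,0),\\0&\text{otherwise.}\end{cases}
$$
There are at most $Z^d$ of these numbers. Each is a positive multiple of $L_0$ and is $O(W)$. Define
\begin{gather*}
N_1=1+(Z-1)\sum_{i=1}^mY^{k_i},\qquad N_2=\rho_2B^2,\qquad N_3=\rho_3B^2,\\
N_4=\rho_4+\sum_\alpha\Gamma_\alpha Y^{k^*-k(\alpha)}.
\end{gather*}
Then $N_1\le M$ and $N_4\le M^2$. Put $H=6c_3N_2N_3N_4$ and
\begin{equation}\label{eq:T}
j_0=\frac{y_0X-H}{c_1MB}+1-\eta,\qquad T=Bj_0-1,\qquad N_5=MT.
\end{equation}
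Powers of $Z$ are congruent to $1$ mod $L_0$, and $N_4\equiv\rho_4\pmod{L_0}$. So the fraction in \eqref{eq:T} lies in $\theta+\Omega\ZZ$. Hence $j_0$ is an integer congruent to $\lceil\theta\rceil$ mod $\Omega$. It is positive because $H=O(B^5)$. Since $y_0\le c_1$ and $H\ge6c_3B^4$, we have $N_5<X$. Thus $0<N_i<X$ for all $i$, and
\begin{equation}\label{eq:res}
(N_1,\dots,N_5)\equiv(1,\rho_2,\rho_3,\rho_4,\lceil\theta\rceil-1),\qquad T\equiv\lceil\theta\rceil-1\pmod\Omega.
\end{equation}
We take
$$
n=X^E-1-\sum_{i=1}^5N_iX^{e_i}.
$$
By the choice of $L$, the fractional part of $\omega W$ is the same for all permitted $Z$. So $n$ is a polynomial in $Z$ and the $D_\alpha$. Both $k^*$ and the number of $\alpha$ are bounded by polynomials in $m$, so $n$ can be computed in the stated time.

\subsection*{Step 4: removing the periodic part}
Let $0\le v_i\le N_i$. For $e<E-1$ the polynomial $A_e$ does not involve $v_5$ and has degree at most $E/9$. Hence $|A_e(v)|\le X^{1/2}$, and
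\begin{equation}\label{eq:y}
y(v):=X^{-E}\sum_{e<E}A_e(v)X^e=\frac{G(v)+O(X^{-1/2})}X.
\end{equation}
By \eqref{eq:adm1}, \eqref{eq:adm2}, \eqref{eq:lucas} and Lemma \ref{lem:residue},
\begin{equation}\label{eq:an}
a(n)\equiv\sum_v\prod_iw(N_i,v_i)\,\Psi(v,y(v))\pmod p.
\end{equation}

Put $I_0=(B-1)(1-\eta)$. This is a nonnegative multiple of $R$, and $I_0\equiv\eta-1\pmod p$. So its residue mod $pR$ is fixed. For $0\le U\le N_1$ put
$$
V(U)=I_0-\eta+\lambda N_4U^d/M.
$$
The last term is $O(B/M)$, so $V(U)<B$. From \eqref{eq:G} and \eqref{eq:T} we find that
\begin{equation}\label{eq:cross}
G(U,N_2,N_3,N_4,M(T-i))-y_0X=c_1M\bigl(V(U)-i\bigr).
\end{equation}
Since $G$ has positive coefficients, it follows that $0\le G(v)<y_0X+c_1MB$ for every term of \eqref{eq:an}. Hence $-1/R<y(v)<y_0+1/R$, and
$$
\Psi(v,y(v))=\Psi_0(v)+\begin{cases}J(v)&\text{if }y(v)\ge y_0,\\0&\text{otherwise.}\end{cases}
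$$
Here $\Psi_0(v)=\Psi(v,0)$ if $y(v)\ge0$, and $\Psi_0(v)=\Psi(v,-1/R)$ if $y(v)<0$.

Each $A_e(v)$ lies in $R^{-1}\ZZ$, so the sign of $y(v)$ is that of the last nonzero $A_e(v)$ with $e<E$. By Step 1, $\Psi_0$ is therefore a fixed function of the kind considered in Lemma \ref{lem:periodic}. That lemma and \eqref{eq:res} show that $\Psi_0$ contributes a fixed amount $b'$ to \eqref{eq:an}. Thus
\begin{equation}\label{eq:an2}
a(n)\equiv b'+\sum_{y(v)\ge y_0}\ \prod_iw(N_i,v_i)\,J(v)\pmod p.
\end{equation}

\subsection*{Step 5: the terms with $y(v)\ge y_0$}
Lowering one of $v_2,v_3,v_4$ from its maximum lowers $v_2v_3v_4$ by at least $B^2$. In that case $G(v)<y_0X+c_1MB-6c_3B^2<y_0X-1$. So only terms with $(v_2,v_3,v_4)=(N_2,N_3,N_4)$ occur in \eqref{eq:an2}.

Next, $w(N_5,v_5)=0$ unless $v_5=M(T-i)$ with $i\ge0$. Since $T\equiv-1\pmod B$,
$$
w(N_5,M(T-i))=(-1)^Tw(T,i)=(-1)^T\qquad(0\le i<B).
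$$
Finally $(1-x)^{Z-1}=1+x+\dots+x^{Z-1}$ in $\FF_p[x]$. So $w(N_1,U)=(-1)^{u_0}$ if
\begin{equation}\label{eq:U}
U=\sum_{i=0}^mu_iY^{k_i},\qquad u_0\in\{0,1\},\qquad0\le u_1,\dots,u_m<Z,
\end{equation}
and $w(N_1,U)=0$ for all other $U$.

We compute $V(U)$ for $U$ as in \eqref{eq:U}. Here $\sum u_i<Z^2$, and
$$
\frac{\lambda N_4U^d}M=\frac\lambda W\sum_{\alpha,\beta}\Gamma_\alpha\frac{d!}{\beta!}u^\beta\,Y^{k(\beta)-k(\alpha)}+\frac{\lambda\rho_4U^d}M.
$$
The terms with $k(\beta)>k(\alpha)$ are nonnegative multiples of $pR$. Let $\tau$ be the sum of the last term and the terms with $k(\beta)<k(\alpha)$. Then $\tau=O(Z^{3d}/Y)$, and $\tau>0$ unless $U=0$. By Lemma \ref{lem:sidon} the remaining terms have $\alpha=\beta$. Their sum is
$$
p\lambda L_0\Bigl(\sum u_i\Bigr)^d-\varepsilon\widetilde D(u)+(\rho'+\eta+\varepsilon')u_0^d,
$$
where $\varepsilon=\lambda L_0\,d!/W$ and $0<\varepsilon'\le\varepsilon/d!$. Since $Z$ is large and $\widetilde D(u)\le Z^{2d+1}$, we have
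$$
\tau<\min(\eta,\varepsilon/2),\qquad\varepsilon<1,\qquad0\le\varepsilon\widetilde D(u)<1.
$$
So, for some integer $j\ge0$ depending on $U$,
$$
V(U)=I_0+pRj+\begin{cases}\tau-\eta&\text{if }u_0=0,\\
\rho'+\varepsilon'+\tau-\varepsilon D(u_1,\dots,u_m)&\text{if }u_0=1.\end{cases}
$$
If $U\ne0$ this is not an integer. If $U=0$ it equals $I_0-\eta$, which is either $-1$ or not an integer. Hence the right side of \eqref{eq:cross} is nonzero for all $i\ge0$, and so has absolute value at least $1/R$. By \eqref{eq:y}, the condition $y(v)\ge y_0$ is then equivalent to $i<V(U)$.

Let $I(U)$ be the number of integers $i$ with $0\le i<V(U)$. We have shown that, mod $pR$,
\begin{equation}\label{eq:I}
I(U)\equiv\begin{cases}
I_0&\text{if }u_0=0,\\
I_0+\rho'&\text{if }u_0=1\text{ and }D(u_1,\dots,u_m)\ne0,\\
I_0+\rho'+1&\text{if }u_0=1\text{ and }D(u_1,\dots,u_m)=0.
\end{cases}
\end{equation}

\subsection*{Step 6: the final count}
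Put
$$
S(U,I)=\sum_{i=0}^{I-1}J(U,\rho_2,\rho_3,\rho_4,\lceil\theta\rceil-1-i).
$$
This depends only on $U$ mod $R$ and $I$ mod $pR$. The sum in \eqref{eq:an2} equals
$$
\sigma\sum_Uw(N_1,U)\,S(U,I(U)),\qquad\sigma=(-1)^{N_2+N_3+N_4+T}.
$$
The sign $\sigma\in\FF_p$ is fixed by \eqref{eq:res}, since $\Omega$ is even when $p$ is odd.

In the third case of \eqref{eq:I} we have $U\equiv1+u_1+\dots+u_m\equiv\rho_1\pmod R$ by hypothesis. By the choice of $\rho'$, the one extra term of $S$ is then $J(\rho_1,\dots,\rho_5)$. Therefore
\begin{align*}
a(n)\equiv b'&+\sigma\sum_Uw(N_1-1,U)\bigl(S(U,I_0)-S(U+1,I_0+\rho')\bigr)\\
&-\sigma J(\rho_1,\dots,\rho_5)\,|\mathcal Z|\pmod p.
\end{align*}
Since $N_1-1$ is a positive multiple of $\Omega$, Lemma \ref{lem:periodic} shows that the sum over $U$ is fixed. This proves Theorem \ref{thm:key}, with $c\equiv-\sigma J(\rho_1,\dots,\rho_5)$. All the fixed quantities are obtained by finite computations. \qed

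\section{Proof of Theorems \ref{thm:main}, \ref{thm:complete}, \ref{thm:theta} and Corollary \ref{cor:undec}}

Theorem \ref{thm:key} remains true for $b_0+b_1a(n)$, with different values of $b$ and $c$. It also extends to the case $(r,s,p)=(-1,0,5)$, apart from the condition $n\equiv-1\pmod p$. Indeed $\Delta(-1,1)=49$, so the theorem applies to $\xi_{-1,1}$ mod $5$. For $n\equiv4\pmod5$, Garvan's congruence \eqref{eq:c2} gives
$$
\xi_{-1,1}(n)=\xi_{-1}(n)-\xi_{-1}(n-1)\equiv-\xi_{-1}(n-1)\pmod5,
$$
and we use the index $n-1$. In this section $a(n)$ denotes any of the sequences in Theorems \ref{thm:main} and \ref{thm:theta}, and we treat them together.

\subsection*{Counting solutions}
Let $D\in\ZZ[x,u_1,\dots,u_m]$. Choose a multiple $d$ of $4$ with $d>2\deg D+4$, and take $b,c,L,\rho$ from Theorem \ref{thm:key}. Choose $0\le n_1,n_2<p$ with $cn_1\equiv1$ and $b+cn_2\equiv0\pmod p$. For a positive integer $x$, define polynomials in the $2m+4$ variables $u_i,u_i',z,z',t,t'$ by
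\begin{align*}
D_1&=D(x,u)^2+\sum_i(u_i+u_i'-x+1)^2+(z+z'-n_1+1)^2+t^2,\\
D_2&=\sum_i(u_i^2+u_i'^2)+(z+z'-n_2+1)^2+(t-1)^2,\\
D^*&=D_1D_2+(1+\Sigma-K)^2.
\end{align*}
Here $\Sigma$ is the sum of all the variables and $K=\rho+L(mx+p+1)$.

Ignore $t'$ for the moment. In nonnegative integers, $D_1$ has $n_1\mathcal N_D(x)$ zeros, $D_2$ has $n_2$ zeros, and they have no common zero. Each of these zeros extends to a zero of $D^*$ for exactly one $t'\ge0$. All nonnegative zeros of $D^*$ have coordinates less than $K$ and satisfy $1+\Sigma\equiv\rho\pmod L$. So Theorem \ref{thm:key}, applied to $D^*$ with any permitted $Z>K$, gives an index $n$ with
\begin{equation}\label{eq:count}
a(n)\equiv b+c\bigl(n_1\mathcal N_D(x)+n_2\bigr)\equiv\mathcal N_D(x)\pmod p.
\end{equation}

Now let $x=p^k$. The coefficients of $D^*$ are polynomials in $x$. If $j$ is a large enough multiple of the order of $p$ mod $L$, then $Z=(px)^j$ is permitted and exceeds $K$ for every $k\ge0$. With this choice $n$ is a polynomial in $x$. This proves Theorem \ref{thm:main} and its analog for $a(n)$.

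\subsection*{Completeness}
In \eqref{eq:finite} we may take $Q=O(n+1)$. That formula does not use the hypothesis on $\Delta(r,s)$, so it also holds when $(r,s,p)=(-1,0,5)$. By Lucas's theorem each of its terms can be computed mod $p$ in time polynomial in $\log n$. Hence the set $\{n:a(n)\not\equiv0\pmod p\}$ is in $\ModP$.

It is a standard fact that deciding whether the number of satisfying assignments of a $3$-CNF formula is nonzero mod $p$ is $\ModP$-complete. Given a formula, let $D$ be the sum over its clauses of the product of three factors $u_i$ or $1-u_i$ which equals $1$ when the clause fails. Then $\mathcal N_D(2)$ is the number of satisfying assignments. Apply \eqref{eq:count} with $x=2$, $d=12$ and the least permitted $Z>K$. This produces $n$ in polynomial time, and proves Theorem \ref{thm:complete} and its analog for $a(n)$.

\subsection*{Undecidability}
By Matiyasevich's theorem \cite{Ma}, no algorithm decides whether a given $D_0\in\ZZ[u_1,\dots,u_m]$ has a zero in nonnegative integers. Moreover the Riemann hypothesis is equivalent to the absence of such a zero for one particular $D_0$ \cite{DMR}. It therefore suffices to construct a polynomial $D$ from $D_0$ with two properties: $\mathcal N_D(p^k)=0$ for all $k$ if $D_0$ has no such zero, and $\mathcal N_D(p^k)=1$ for some $k$ otherwise.

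Choose a polynomial $\pi\in\ZZ[u_1,\dots,u_m]$ which is injective on $\ZZ_{\ge0}^m$ and satisfies $\pi(u)\ge\max(p,u_1,\dots,u_m)$ there. For instance, iterate $(u,u')\mapsto(u+u')^2+u$ and add $p$. Let $D$ be the sum of squares that expresses the system
$$
D_0(u)=0,\quad yz=x,\quad y=\pi(u)+t+2,\quad x-1=(y-1)\bigl(\pi(u)+(y-1)t'\bigr)
$$
in the unknowns $u,y,z,t,t'$. The first property is clear.

Let $x=p^k$. Then $y=p^j$ with $j\mid k$ and $j<k$, and
$$
\frac{x-1}{y-1}\equiv\frac kj\pmod{y-1}.
$$
So $\mathcal N_D(p^k)$ counts the pairs $(j,u)$ such that $j$ is a proper divisor of $k$, $D_0(u)=0$, and $\pi(u)$ is the least nonnegative residue of $k/j$ mod $p^j-1$.

Suppose that $D_0$ has a zero, and let $l\ge p$ be the least value of $\pi$ at a zero. Take $k=lp'$, where $p'>l$ is a prime with $p'\equiv1\pmod{p^l-1}$. If $j\mid l$, the residue of $k/j$ is that of $l/j$. This is at most $p-2$ when $j=1$ and at most $l/2$ otherwise, so it is less than $l$. If $j=p'j'$ with $j'\mid l$, the residue is $l/j'$. Hence only $j=p'$ contributes, and it contributes exactly one $u$. Thus $\mathcal N_D(p^k)=1$. This proves Corollary \ref{cor:undec} and completes the proof of Theorem \ref{thm:theta}. \qed

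\section{Proof of Theorem \ref{thm:eth}}

For $\xi(n)$ the analog of $f(v)$ is $\sqrt{-23-24v}$, whose digits we cannot control. If $X$ is a power of $p$, a sum of $X$ consecutive Fishburn numbers replaces $-23$ by $1-24X$. The first few base $X$ digits of $\sqrt{1-24X}$ are given by the series $C$. Since this costs $X$ evaluations, we need to encode a problem with far more than $\log X$ bits. We do so by spreading the bits over many variables.

For $D\in\ZZ[u_1,\dots,u_m]$ and integers $N_i\ge0$, put
$$
\mathcal S(D;N_1,\dots,N_m)=\sum_{D(u)=0}\ \prod_{i=1}^mw(N_i,u_i)\in\FF_p.
$$

\begin{lemma}\label{lem:oracle}
Suppose that $\deg D\le2$, and that the $N_i$ and the absolute values of the coefficients of $D$ are at most $H$, where $H\ge2$. With an oracle for $\xi(n)$ mod $p$, one can compute $\mathcal S(D;N_1,\dots,N_m)$ in time $2^{O(m^4)}H^{O(1)}$. All queries satisfy $\log n=O(m^4(m^4+\log H))$.
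\end{lemma}

\begin{proof}
Homogenize $D$ to $\widetilde D(u_0,\dots,u_m)=\sum_{|\beta|=2}D_\beta u^\beta$, and let $N_0\in\{0,1\}$. The required sum is the difference of the two sums $\mathcal S(\widetilde D;N_0,\dots,N_m)$, so we compute these.

Take $k_i$ from Lemma \ref{lem:sidon} with $d=2$. Put $e=k_m=O(m^4)$, $e_i=e+k_i\in[e,2e]$ and $e(\beta)=\sum\beta_ie_i$. Let $M=432(m+1)^2H^3+1$. The series $(1-24x)^{\pm5/2}$ have integer coefficients. Define integers $0\le\Gamma_j<M$ by
$$
\sum_{j=5e}^{7e}\Gamma_jx^j\equiv(1-24x)^{5/2}\sum_\beta\beta!\,D_\beta\,x^{9e-e(\beta)}\pmod{M,\,x^{7e+1}}.
$$
For $0\le u_i\le N_i$ and $0\le\gamma_j\le\Gamma_j$, put $U(x)=\sum u_ix^{e_i}$ and $\gamma(x)=\sum\gamma_jx^j$. With a further indeterminate $\Lambda$, write
$$
C\bigl(x+\Lambda U(x)+\Lambda^{10}\gamma(x)\bigr)=\sum_{i\ge1}C_ix^i.
$$
Let $i\le9e$. A monomial of $C_i$ has degree at most $9$ in the variables $u$ and at most $1$ in the variables $\gamma$. If it contains some $\gamma_j$, its degree in $u$ is at most $4$. So $C_i$ has degree at most $14$ in $\Lambda$, and its coefficients are nonnegative integers bounded by $2^{O(e)}M^9$.

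Now let $\Lambda$ be the least power of $p$ exceeding this bound. Then $C_i<\Lambda^{15}$, and these coefficients are the base $\Lambda$ digits of $C_i$. Write $G=C_{9e}=\sum G_j\Lambda^j$. Since $C'''(x)=432(1-24x)^{-5/2}$, Taylor's formula gives
$$
G_{10}=[x^{9e}]\,\gamma(x)C'(x),\qquad G_{12}=216\,[x^{9e}]\,\gamma(x)U(x)^2(1-24x)^{-5/2}.
$$
The digit $G_{10}$ is a linear form in the $\gamma_j$ with positive coefficients. So it takes its largest value exactly when $\gamma_j=\Gamma_j$ for all $j$. In that case Lemma \ref{lem:sidon} gives $G_{12}\equiv432\widetilde D(u)\pmod M$, and so $M\mid G_{12}$ if and only if $\widetilde D(u)=0$.

It therefore suffices to compute
$$
\mathcal W(\tau)=\sum_{\substack{u,\gamma\\G=\tau}}\ \prod_iw(N_i,u_i)\prod_jw(\Gamma_j,\gamma_j)
$$
for all $0\le\tau<\Lambda^{15}$. Indeed, the sum of $\mathcal W(\tau)$ over those $\tau$ whose digits pass the two tests above is $(-1)^{\sum\Gamma_j}\mathcal S(\widetilde D;N_0,\dots,N_m)$.

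Take $f_0,\mu,\Phi$ from Lemma \ref{lem:adm} for the sequence $\xi_{1,-1}$. Put $X=\Lambda^{32}$ and $Q=X^{9e+1}$, and note that $X\equiv1\pmod\mu$. For $0\le t<X$ put
$$
N=\Lambda\sum_iN_iX^{e_i}+\Lambda^{10}\sum_j\Gamma_jX^j,\qquad K=X+tX^{9e}.
$$
Then $N+K<Q$. From $\sum_jw(K,j)(1-x)^{N+j}=x^K(1-x)^N$ and \eqref{eq:adm1} we obtain, in $\FF_p$,
\begin{equation}\label{eq:shift}
\begin{aligned}
\sum_vw(N,v)g(v+K)&=\sum_jw(K,j)\,\xi_{1,-1}(Q-1-N-j)\\
&=\sum_jw(K-1,j)\,\xi(Q-1-N-j).
\end{aligned}
\end{equation}
Since $K-1=(X-1)+tX^{9e}$, formula \eqref{eq:lucas} writes the last sum with at most $X^2$ terms. So we can evaluate \eqref{eq:shift} for all $t$ with $X^3$ queries.

On the left of \eqref{eq:shift}, formula \eqref{eq:lucas} gives a sum over $u$ and $\gamma$, with $v=\Lambda U(X)+\Lambda^{10}\gamma(X)$. For such $v$,
$$
f(v+K)\equiv f_0-\mu\sum_{1\le i<9e}C_iX^i-\mu(G+t)X^{9e}\pmod Q.
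$$
Apply Lemma \ref{lem:residue}. Here $A$ is an integer congruent to $f_0$ mod $\mu$. Since $C_1\ge1$ and $0\le C_i<\Lambda^{15}$, the number $-Xy$ lies strictly between $\mu(G+t)$ and $\mu(G+t)+1$. Hence
$$
g(v+K)=\Psi(G+t),\qquad\text{where }\Psi(j)=\Phi\bigl(f_0+1+\lfloor\mu j/X\rfloor\bigr).
$$
The function $\Psi$ has period $X$, so we know $\sum_\tau\mathcal W(\tau)\Psi(\tau+t)$ for every integer $t$.

Since $\Phi$ is nonconstant, there is a $j_0$ with $\Psi(j_0+1)\ne\Psi(j_0)$. Also $\Psi(j+1)=\Psi(j)$ for $0<|j-j_0|<\Lambda^{15}$, because $\Lambda^{15}<X/\mu-1$. So the difference of the values at $t=j_0+1-\tau$ and $t=j_0-\tau$ is
$$
\bigl(\Psi(j_0+1)-\Psi(j_0)\bigr)\mathcal W(\tau).
$$
This determines $\mathcal W(\tau)$. The running time is $X^{O(1)}=2^{O(e)}H^{O(1)}$, and every query has $\log n\le(9e+1)\log X$.
\end{proof}

\begin{lemma}\label{lem:circuit}
Let $\sigma\le N$ be powers of $2$. Consider a Boolean circuit with $N$ NAND gates, in which every input is used. In polynomial time one can construct $D,N_1,\dots,N_m$ as in Lemma \ref{lem:oracle}, with
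$$
m=O\Bigl(\frac N\sigma\log 2N\Bigr),\qquad H=m\,2^{O(\sigma)},
$$
such that $\mathcal S(D;N_1,\dots,N_m)$ is a sum of terms $\pm1$, one for each input on which the circuit outputs $0$.
\end{lemma}

\begin{proof}
For bits $a,b,c$, the relation $c=\mathrm{NAND}(a,b)$ holds if and only if
\begin{equation}\label{eq:gate}
a+b+2c=h+2
\end{equation}
for some bit $h$, which is then unique. List the bits $a$ of all the gates, then the bits $b$, $c$ and $h$. This gives a vector $z$ of length $4N=2^l$, with positions numbered from $0$. Let $\pi$ be a permutation of the positions which cycles those lying on a common wire and fixes the rest. The inputs with output $0$ correspond to the vectors $z$ that satisfy $\pi z=z$ and \eqref{eq:gate} and vanish at the output position.

By the construction of Bene\v s \cite{Be}, one can write $\pi=\pi_{2l-1}\cdots\pi_1$ in polynomial time, with the following property. For each $t$ there is a power $h_t$ of $2$ such that $\pi_t$ exchanges some pairs of positions whose binary expansions differ only in the digit of value $h_t$, and fixes all other positions.

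Introduce vectors $z^1=z,z^2,\dots,z^{2l-1}$, and impose $z^{t+1}=\pi_tz^t$, where $z^{2l}$ means $z^1$. Write each $z^t$ as a sum of three vectors, supported on the positions that $\pi_t$ moves by $-h_t$, $0$ and $h_t$. For $t=1$, remove the output position from these supports. Cut all these vectors into consecutive pieces of length $\sigma$, and read each piece as an integer $u_i$ in base $p^3$. Let $N_i$ be the value of $u_i$ when all its permitted bits equal $1$. Then $w(N_i,u_i)=\pm1$ if $u_i$ arises from a choice of permitted bits, and $w(N_i,u_i)=0$ otherwise.

If $h_t<\sigma$, then $\pi_t$ preserves each piece, and the moves multiply by $p^{\pm3h_t}$. If $h_t\ge\sigma$, the moves only renumber the pieces. In either case $z^{t+1}=\pi_tz^t$ amounts to one linear equation in the $u_i$ for each piece. Likewise \eqref{eq:gate} amounts to one linear equation for every $\sigma$ gates. No carries occur, since all digits are at most $4<p^3$. After clearing denominators, each equation has $O(1)$ terms and coefficients of size $2^{O(\sigma)}$. Let $D$ be the sum of the squares of these linear expressions.
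\end{proof}

We now prove Theorem \ref{thm:eth}. By the sparsification lemma \cite{IPZ}, the hypothesis implies that no bounded-error randomized algorithm decides $3$-SAT with $\nu$ clauses in time $2^{o(\nu)}$.

Take a formula with $\nu$ clauses, and hence at most $3\nu$ variables. Give the variables independent random weights in $\{1,\dots,6\nu\}$. If the formula is satisfiable, the isolation lemma \cite{MVV} says that with probability at least $1/2$ it has a unique satisfying assignment of least weight. For each of the $O(\nu^2)$ possible total weights, build a circuit whose output is $0$ exactly at the satisfying assignments of that weight. After padding, the number of gates is a power of two $N\asymp\nu\log\nu$.

Apply Lemma \ref{lem:circuit} to each circuit, with $\sigma\asymp N/(\log N)^2$. If the formula is unsatisfiable, all the sums $\mathcal S$ vanish. If it is satisfiable, then with probability at least $1/2$ one of them equals $\pm1$.

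Here $m=O((\log\nu)^3)$ and $\log H=O(\nu/\log\nu)$. By Lemma \ref{lem:oracle} we can compute all the sums in time $2^{O(\nu/\log\nu)}$, using values $\xi(n)$ mod $p$ with
$$
\log n=O\bigl(\nu(\log\nu)^{11}\bigr).
$$
An algorithm with running time $O(n^{1/(\log\log n)^{12}})$ would supply each of these values in time $2^{O(\nu/\log\nu)}$. Repeating the test twice, we could then decide satisfiability with bounded error in time $2^{O(\nu/\log\nu)}$. This contradiction proves the theorem. \qed

\section{Conclusion}

We end with three open questions.
\begin{enumerate}
\item[(i)] Is computing the ordinary Fishburn number $\xi(n)$ mod $p$ complete for $\ModP$? Are the congruences $\xi(P(p^k))\equiv0\pmod p$ undecidable? The difficulty is visible in \eqref{eq:finite}: if $p\ge5$ and $-23$ is a nonzero square mod $p$, then already $\xi(p^{2k}-1)$ mod $p$ is a function of $[\sqrt{-23}]_{p^{2k}}$ mod $12$.
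\item[(ii)] The polynomials in Theorem \ref{thm:main} have very large degree. Is \eqref{eq:family} decidable for $\xi_{-1}(n)$ when $P$ is linear or quadratic?
\item[(iii)] Garvan \cite{Ga} drew attention to the functions of Andrews, Jim\'enez-Urroz and Ono \cite{AJO}. Some of these come from real quadratic fields rather than from unary theta series, so Theorem \ref{thm:theta} does not apply to them. Do their Taylor coefficients also count the solutions of every Diophantine equation mod $p$?
\end{enumerate}

\end{document}
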